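\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of the Ding--Song--Sun Inequality]{A Short Proof of the Ding--Song--Sun Inequality for Ising models with external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider ferromagnetic Ising models on finite graphs. Ding, Song and Sun proved that, for $h\geq 0$, changing the external field from $g-h$ to $g+h$ has the largest effect on any given spin when $g\equiv 0$. We give a one-page proof of their inequality in full generality. It rests on an exact decomposition of the two Gibbs measures with a common weight, and uses only the inequalities between means of two numbers and Griffiths' second inequality. The decomposition also yields a coupling of the two measures whose disagreement set is stochastically dominated by a Fortuin--Kasteleyn cluster that does not depend on $g$.
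\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of the Ising ferromagnet is built on a few correlation inequalities. The GKS inequalities \cite{G67,KS68} and the GHS inequality \cite{GHS70} require an external field of constant sign. The FKG inequality \cite{FKG71} allows any field, but gives no upper bound on correlations. Ding, Song and Sun \cite{DSS23} found an upper bound valid for fields of mixed sign. They deduced Shlosman's conjecture that covariances are largest at zero field, as well as strong spatial mixing at all temperatures above the critical one, and their result has since led to log-Sobolev inequalities \cite{BD24}. The purpose of this paper is to give a simpler proof of it. We begin with the notation.

Let $G=(V,E)$ be a finite graph with coupling constants $J:E\to[0,\infty)$, which include the inverse temperature. We put $J_{uv}=0$ when $uv\notin E$. The Ising measure with external field $g:V\to\R$ is
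\begin{equation}\label{eq:gibbs}
\mu_g(\sigma)=\frac1{Z_g}\exp\Big\{\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{u\in V}g_u\sigma_u\Big\},\qquad \sigma\in\{\pm1\}^V,
\end{equation}
and $\langle\cdot\rangle_g$ is the corresponding expectation. Replacing $e^{g_u\sigma_u}$ by the proportional factor $1+\sigma_u\tanh g_u$ shows that $\mu_g$ extends continuously to $g\in[-\infty,\infty]^V$. Infinite fields pin spins, and so play the role of boundary conditions. The result to be proved is \cite[Theorem 1.1]{DSS23}.

\begin{theorem}[Ding--Song--Sun]\label{T:main}
Suppose that $g:V\to[-\infty,\infty]$ and $h:V\to[0,\infty]$ satisfy $\min\{|g_v|,h_v\}<\infty$ at every vertex $v$. Then
\begin{equation}\label{eq:main}
\langle\sigma_o\rangle_{g+h}-\langle\sigma_o\rangle_{g-h}\leq\langle\sigma_o\rangle_h-\langle\sigma_o\rangle_{-h}\qquad\text{for every }o\in V.
\end{equation}
\end{theorem}

\noindent
The only result about the Ising model that our proof quotes is the following case of Griffiths' second inequality \cite{G67,KS68}:
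\begin{equation}\label{eq:GKS}
\langle\sigma_u\sigma_v\rangle_f\geq\langle\sigma_u\rangle_f\langle\sigma_v\rangle_f\qquad\text{for all }u,v\in V\text{ and }f:V\to[0,\infty).
\end{equation}

For a tree with a single boundary spin, Theorem \ref{T:main} goes back to Berger, Kenyon, Mossel and Peres \cite[Lemma 4.1]{BKMP05}. The general proof in \cite{DSS23} is an induction in which a positive value $h_v$ is replaced by a mixture of the values $0$ and $\infty$, and we take this scheme from there. In \cite{DSS23} the weight of the mixture is the one dictated by the case $g\equiv0$. For other $g$ the decomposition is then only an inequality. Establishing it is the main work of that paper, and involves an optimisation over an auxiliary field and an inequality in four real variables. Our observation is that the decomposition becomes an \emph{identity} if the weight is allowed to depend on $g$. It then remains to compare two weights, which takes two lines. The optimisation and the four-variable inequality disappear, and so do the separate arguments for a single spin and for $h$ supported at $o$.

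Other proofs have appeared recently. Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD26} and Ho \cite{H26} combine a double induction with a maximum principle for a parabolic system. Their results cover continuous spins with GHS potentials, which we do not treat. Closest to the present paper is the elementary proof in \cite[Appendix B]{P26}, which also follows the induction of \cite{DSS23}. It establishes monotonicity in arbitrary background fields along the way, and tracks the odds of the chosen spin as the background field there is varied freely. Neither step is needed below, where the induction hypothesis is applied to just two explicit systems. (We have seen only the first part of that appendix, and cannot rule out some overlap with its remaining algebra.)

Because the decomposition is exact, it gives more than \eqref{eq:main}. Add to $G$ a ghost vertex $*$, joined to each $u\in V$ by an edge with coupling constant $J_{*u}=h_u$. Let $\phi_h$ be the Fortuin--Kasteleyn (FK) measure on sets $\omega$ of open edges of the enlarged graph,
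\begin{equation}\label{eq:FK}
\phi_h(\omega)\propto 2^{k(\omega)}\prod_{e\in\omega}\big(1-\exp(-2J_e)\big)\prod_{e\notin\omega}\exp(-2J_e),
\end{equation}
where $k(\omega)$ is the number of connected components of $(V\cup\{*\},\omega)$. Let $C\subset V$ be the set of vertices joined to $*$ by an open path.

\begin{theorem}\label{T:coupling}
For $g$ and $h$ as in Theorem \ref{T:main}, there is a coupling $\pi$ of $\sigma^+\sim\mu_{g+h}$ and $\sigma^-\sim\mu_{g-h}$ such that $\sigma^+\geq\sigma^-$ and the set $D:=\{u:\sigma^+_u\neq\sigma^-_u\}$ satisfies
\begin{equation}\label{eq:dom}
\pi[F(D)]\leq\phi_h[F(C)]\qquad\text{for every increasing }F:2^V\to\R.
\end{equation}
In particular, the marginals on any $\Delta\subset V$ satisfy
\begin{equation}\label{eq:TV}
\big\Vert\mu_{g+h}|_\Delta-\mu_{g-h}|_\Delta\big\Vert_{TV}\leq\phi_h(C\cap\Delta\neq\emptyset).
\end{equation}
\end{theorem}

\begin{remark}
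Since $\phi_h(o\in C)=\langle\sigma_o\rangle_h$, Theorem \ref{T:main} is the case $F(S)=1_{\{o\in S\}}$ of \eqref{eq:dom}. Theorem \ref{T:coupling} is in the spirit of the disagreement percolation of van den Berg and Maes \cite{BM94}, with the FK model in place of independent percolation. A different comparison of marginals, uniform in the field, is derived in \cite{BCS26} by applying the covariance bound of \cite{DSS23} to a contracted graph. The FK model is not used in the proof of Theorem \ref{T:main}.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $g$ and $h$ are finite. Indeed, their truncations $g^n,h^n$ to $[-n,n]$ satisfy $g^n\pm h^n\to g\pm h$ by hypothesis, and the Ising measure is continuous in the field. Write
$$
I_o(g,h):=\tfrac12\big(\langle\sigma_o\rangle_{g+h}-\langle\sigma_o\rangle_{g-h}\big),
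$$
so that $I_o(0,h)=\langle\sigma_o\rangle_h$ by spin-flip symmetry. We prove $I_o(g,h)\leq I_o(0,h)$, for all $G,J,g,h$ and $o$, by induction on
$$
N:=|E|+|\{u\in V:h_u>0\}|.
$$
If $h\equiv0$, and in particular if $N=0$, both sides vanish. Otherwise fix $v$ with $h_v>0$. Put $p:=1-e^{-2h_v}\in(0,1)$, and let $h'$ be $h$ with its value at $v$ replaced by $0$. The following decomposition is proved at the end of the section. In a formula containing $\pm$, all signs are to be chosen alike.

\begin{lemma}\label{L:split}
For each $g:V\to\R$ there are $\theta_g\in(0,1)$ and $g':V\to\R$ such that
\begin{gather}
\mu_{g\pm h}=\theta_g\,\mu_{g\pm h}(\,\cdot\,|\,\sigma_v=\pm1)+(1-\theta_g)\,\mu_{g'\pm h'},\label{eq:split}\\
\theta_g\leq\tfrac p2\big(1+I_v(g,h)\big).\label{eq:weight}
\end{gather}
For $g\equiv0$ we have $g'\equiv0$, and \eqref{eq:weight} is an equality.
\end{lemma}

Both pairs of measures on the right of \eqref{eq:split} are covered by the induction hypothesis. This is clear for $\mu_{g'\pm h'}$. Off $v$, the conditioned measures are the Ising measures on $G-v$ with fields $g\pm h''$, where $h''_u:=h_u+J_{uv}$. Passing from $(G,h)$ to $(G-v,h'')$ removes $\deg v$ edges and the positive value $h_v$, and creates at most $\deg v$ new positive values, so it also lowers $N$. Hence, with
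$$
A_o:=\langle\sigma_o\,|\,\sigma_v=1\rangle_h\qquad\text{and}\qquad B_o:=\langle\sigma_o\rangle_{h'},
$$
we have for every $o\in V$
$$
\tfrac12\big(\langle\sigma_o\,|\,\sigma_v=1\rangle_{g+h}-\langle\sigma_o\,|\,\sigma_v=-1\rangle_{g-h}\big)\leq A_o
\qquad\text{and}\qquad I_o(g',h')\leq B_o,
$$
where for $o=v$ the first bound reads $1\leq1$. Therefore \eqref{eq:split} gives $I_o(g,h)\leq\theta_gA_o+(1-\theta_g)B_o$, with equality when $g\equiv0$. Subtracting, we get
\begin{equation}\label{eq:diff}
I_o(g,h)-I_o(0,h)\leq(A_o-B_o)(\theta_g-\theta_0)\qquad\text{for all }o\in V.
\end{equation}
By \eqref{eq:weight} and its equality case, followed by \eqref{eq:diff} at $o=v$,
$$
\theta_g-\theta_0\leq\tfrac p2\big(I_v(g,h)-I_v(0,h)\big)\leq\tfrac p2(A_v-B_v)(\theta_g-\theta_0).
$$
As $\frac p2(A_v-B_v)\leq p<1$, this forces
\begin{equation}\label{eq:theta}
\theta_g\leq\theta_0.
\end{equation}
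Finally, $A_o$ does not depend on the field at $v$, so \eqref{eq:GKS} gives
$$
A_o=\frac{\langle\sigma_o(1+\sigma_v)\rangle_{h'}}{\langle1+\sigma_v\rangle_{h'}}\geq B_o.
$$
The right side of \eqref{eq:diff} is thus at most $0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:split}]
Let $a_\pm:=\mu_{g\pm h}(\sigma_v=\pm1)\in(0,1)$, and note that $a_++a_-=1+I_v(g,h)$. For $0\leq\theta<\min\{a_+,a_-\}$, subtracting $\theta\,\mu_{g\pm h}(\,\cdot\,|\,\sigma_v=\pm1)$ from $\mu_{g\pm h}$ multiplies the mass of each configuration with $\sigma_v=\pm1$ by $1-\theta/a_\pm$, and leaves the other masses unchanged. What remains is therefore $1-\theta$ times an Ising measure, whose field equals $g\pm h$ off $v$ and
\begin{equation}\label{eq:field}
g_v\pm\Big(h_v+\frac12\log\Big(1-\frac\theta{a_\pm}\Big)\Big)
\end{equation}
at $v$. The two values in \eqref{eq:field} coincide precisely when
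\begin{equation}\label{eq:quad}
\Big(1-\frac\theta{a_+}\Big)\Big(1-\frac\theta{a_-}\Big)=e^{-4h_v}.
\end{equation}
The left side decreases from $1$ to $0$ as $\theta$ goes from $0$ to $\min\{a_+,a_-\}$, so there is a unique solution $\theta_g$ strictly in between. Let $g'_v$ be the resulting common value of \eqref{eq:field}, and let $g':=g$ off $v$. Then \eqref{eq:split} holds. Applying the AM--GM inequality to \eqref{eq:quad}, and then the AM--HM inequality, we obtain
$$
1-p=e^{-2h_v}\leq1-\frac{\theta_g}2\Big(\frac1{a_+}+\frac1{a_-}\Big)\leq1-\frac{2\theta_g}{a_++a_-},
$$
which is \eqref{eq:weight}. If $g\equiv0$, then $a_+=a_-$ by symmetry. Both inequalities are then equalities, and the two values in \eqref{eq:field} are opposite as well as equal, so $g'\equiv0$.
\end{proof}

\begin{remark}
For a single measure, the fact that removing a multiple of a pinned measure only changes the external field is well known. It underlies, for example, the negative-fields localization of Chen and Eldan \cite{CE22}. For $g\equiv0$, \eqref{eq:split} amounts to revealing the edge $*v$ in the Edwards--Sokal coupling \cite{ES88}.
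\end{remark}

\section{Proof of Theorem \ref{T:coupling}}

We use two standard properties of the FK measure; see \cite[Section 1.4 and Theorem 3.8]{G06}. First, the Edwards--Sokal coupling gives
\begin{equation}\label{eq:ES}
\phi_h(*v\text{ is open})=(1-e^{-2h_v})\,\mu_h(\sigma_v=1).
\end{equation}
Second, $\phi_h$ satisfies the FKG inequality: any two increasing functions of $\omega$ have non-negative covariance.

\begin{proof}[Proof of Theorem \ref{T:coupling}]
The measure $\phi_h$ is continuous in $h\in[0,\infty]^V$, and the probability measures on $\{\pm1\}^V\times\{\pm1\}^V$ form a compact set. By truncating the fields and taking a subsequential limit of couplings, we may again assume that $g$ and $h$ are finite. We run the same induction on $N$. If $h\equiv0$, take $\sigma^+=\sigma^-$, so that $D$ is empty. Otherwise let $v,h',h'',g',\theta_g$ and $\theta_0$ be as in Section \ref{S:main}.

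Let $\phi^1$ and $\phi^0$ denote $\phi_h$ conditioned on the edge $*v$ being open and closed, respectively. By \eqref{eq:ES} and the equality case of \eqref{eq:weight},
\begin{equation}\label{eq:FKsplit}
\phi_h=\theta_0\phi^1+(1-\theta_0)\phi^0.
\end{equation}
From \eqref{eq:FK} we see that $\phi^0=\phi_{h'}$. Under $\phi^1$ we may identify $v$ with $*$. For each neighbour $u$ of $v$, the edges $*u$ and $vu$ then become parallel. Together they act as one edge with coupling constant $h_u+J_{uv}=h''_u$, which is closed when both of them are. Thus, under $\phi^1$, the set $C$ contains $v$, and $C\setminus\{v\}$ has the law of the corresponding set for $(G-v,h'')$.

By the induction hypothesis there are a coupling $\pi^0$ of the measures $\mu_{g'\pm h'}$ and a coupling $\pi^1$ of the measures $\mu_{g\pm h}(\,\cdot\,|\,\sigma_v=\pm1)$, both supported on $\{\sigma^+\geq\sigma^-\}$, such that
$$
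\pi^i[F(D)]\leq\phi^i[F(C)]\qquad\text{for }i=0,1\text{ and all increasing }F.
$$
For $i=1$ we have extended the coupling on $G-v$ by $\sigma^\pm_v=\pm1$, and applied \eqref{eq:dom} on $G-v$ to the function $S\mapsto F(S\cup\{v\})$. By \eqref{eq:split}, $\pi:=\theta_g\pi^1+(1-\theta_g)\pi^0$ is a coupling of $\mu_{g+h}$ and $\mu_{g-h}$ with $\sigma^+\geq\sigma^-$. The FKG inequality gives $\phi^1[F(C)]\geq\phi^0[F(C)]$, so by \eqref{eq:theta} and \eqref{eq:FKsplit},
$$
\pi[F(D)]\leq\theta_g\,\phi^1[F(C)]+(1-\theta_g)\,\phi^0[F(C)]\leq\phi_h[F(C)].
$$
This proves \eqref{eq:dom}. The left side of \eqref{eq:TV} is at most $\pi(D\cap\Delta\neq\emptyset)$, so \eqref{eq:TV} follows on taking $F(S)=1_{\{S\cap\Delta\neq\emptyset\}}$.
\end{proof}

\end{document}
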